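\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cW{{\mathcal W}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fk{{\mathfrak k}}
\def\fs{{\mathfrak s}}
\def\fu{{\mathfrak u}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\Char}{char}

\begin{document}
\pagestyle{plain}

\title{The global sections of heterotic chiral differential operators on Calabi--Yau manifolds}
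\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the global sections of the chiral differential operators attached to a polystable bundle on an irreducible Calabi--Yau or hyperk\"ahler manifold. Except for the standard embedding, they form the tensor product of a Virasoro algebra and a free fermion coset given by the holonomy of the bundle. On a K3 surface we compute the cohomology in all degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Gorbounov, Malikov and Schechtman \cite{GMS} attached to a holomorphic vector bundle $E$ on a manifold $X$ certain sheaves of vertex algebras $\cD$, the \textsl{chiral differential operators} on $\wedge E$. On a compact K\"ahler manifold such a sheaf exists exactly when $\ch_2(E)=\ch_2(TX)$. Following Witten \cite{W}, Tan \cite{T} interpreted $H^*(X,\cD)$ as the perturbative chiral algebra of the heterotic $(0,2)$ sigma model with target $X$ and gauge bundle $E$. The basic problem is to compute this algebra for the pairs used in string compactification, where $X$ is Calabi--Yau and $E$ is polystable. Its degree zero part should be the algebra of holomorphic currents of the model. Certain currents are expected there \cite{DG}, and the question is whether there are others.

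The answer is known for the chiral de Rham complex \cite{MSV}, where $E=T^*X$. Song \cite{S3} expressed its global sections as invariants of a Lie algebra of Cartan type. Linshaw and Song \cite{LS} identified these invariants with Odake's algebra or the simple $\mathcal N=4$ algebra, and Song \cite{S1} determined the higher cohomology on K3 surfaces. For $(0,2)$ models on the quintic, Borisov and Kaufmann \cite{BK} conjectured a description of the chiral algebra as the cohomology of an explicit complex. As far as we know, $H^0(X,\cD)$ had not been determined for any other stable bundle on an irreducible Calabi--Yau manifold.

We solve the problem in degree zero. Let $X$ be a simply connected compact K\"ahler manifold with holonomy $SU(d)$, $d\geq2$, or $Sp(\frac d2)$. Let $E$ be polystable of slope zero and rank $r$, and let $\fg$ be the complexified holonomy algebra of its Hermite--Einstein connection. Call $E$ a \textsl{standard embedding} if it is isomorphic to $TX\oplus\cO^{r-d}$ or $T^*X\oplus\cO^{r-d}$. For every other $E$ and every sheaf $\cD$ on $\wedge E$ we prove (Theorem \ref{thm:main})
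$$H^0(X,\cD)\cong \Vir_{2d+c_\fg}\otimes\,\cE^{\fg[t]}.$$
Here $\cE$ is the $bc$ system of rank $r$, $\cE^{\fg[t]}$ is the commutant of the currents of $\fg$, and $c_\fg$ is their Sugawara central charge. If $\fg=\mathfrak{sl}_r$, the answer is $\Vir_{2d+r-1}\otimes V_{\sqrt r\Z}$. Thus the algebra does not depend on the moduli of $X$, $E$ or $\cD$ as long as the holonomy representation of $E$ is fixed. We also show that each $H^i(X,\cD)$ is a unitary module over it (Theorem \ref{thm:unitary}), and we determine $H^*(X,\cD)$ when $X$ is a K3 surface (Corollary \ref{cor:k3}). We do not compute $H^i(X,\cD)$ for $0<i<d$ when $d\geq3$, nor the global sections of the twisted sheaves that can occur at a standard embedding.

The proof has three steps. First, a Bochner argument bounds $H^0(X,\cD)$ by the invariants of the Lie algebra generated by holonomy and curvature. This technique is due to Song \cite{S2,S3}; we need only its first order part, for the pair $(TX,E)$. Second, the equality $\ch_2(E)=\ch_2(TX)$ forces this Lie algebra to be as large as possible, unless $E$ is a standard embedding. Third, we compute the invariants and lift each of them to a global section.

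Section \ref{sec:free} fixes notation for free fields. Section \ref{sec:cartan} computes the invariants. Section \ref{sec:cdo} introduces $\cD$ and two filtrations on it. Section \ref{sec:bochner} contains the differential geometry. The global sections are found in Section \ref{sec:global}, and the higher cohomology is studied in Section \ref{sec:higher}.

\section{The $\beta\gamma$--$bc$ system}\label{sec:free}
We use the conventions of \cite{Kac}, and vertex algebra means vertex superalgebra. The translation operator is $\partial$. For a Virasoro element $L$ we write $L_n=L_{(n+1)}$. Let $L(c,\eta)$ be the irreducible Virasoro module with central charge $c$ and lowest weight $\eta$. For $c>1$ and $\eta\geq0$ it is unitary. It is then a Verma module if $\eta>0$, while $\Vir_c=L(c,0)$ is the quotient of the Verma module by the relation $L_{-1}1=0$ (see \cite{KR}).

\subsection{Free fermions and their cosets}
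Let $W$ be a Hermitian vector space with basis $e_1,\dots,e_r$ and dual basis $e^1,\dots,e^r$. The $bc$ system $\cE$ is generated by odd fields $\psi^w$, $w\in W\oplus W^*$, with
$$\psi^w(z)\psi^{w'}(z')\sim\langle w,w'\rangle(z-z')^{-1}.$$
Put $c^a=\psi^{e_a}$ and $b_a=\psi^{e^a}$, with fermion numbers $1$ and $-1$. We use the conformal vector $L^\cE$ for which both have weight $\frac12$. Then $\cE$ is unitary with central charge $r$.

For $w=\sum w_nt^n$ put $\psi[w]=\sum\psi^{w_n}_{(n)}$. The group $GL(W)[[t]]$ acts on $\cE$ by
\begin{equation}\label{eq:loop}
g\cdot1=1,\qquad g\,\psi[w]\,g^{-1}=\psi[gw].
\end{equation}
In this action $yt^m\in\mathfrak{gl}(W)[t]$ acts as $J^y_{(m)}$, where $J^y=\sum_a\psi^{ye_a}_{(-1)}b_a$.

Let $\fg\subset\mathfrak{gl}(W)$ be the complexification of a Lie subalgebra of $\fu(W)$. Let $\mathfrak z$ be its center and $\fg_j$ its simple ideals. Write $h_j^\vee$ for the dual Coxeter number of $\fg_j$ and $k_j$ for the Dynkin index of $W$ as a $\fg_j$-module. The currents $J^y$, $y\in\fg$, have a Sugawara vector $L^\fg$ with central charge
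$$c_\fg=\dim\mathfrak z+\sum_j\frac{k_j\dim\fg_j}{k_j+h_j^\vee}.$$
Their commutant $\cC=\cE^{\fg[t]}$ has the conformal vector $L^\cC=L^\cE-L^\fg$, and $L^\fg$ commutes with $\cC$ \cite{GKO}.

\begin{lemma}\label{lem:coset}
The operator $L^\fg_0$ is diagonalizable on $\cE$, with nonnegative eigenvalues and kernel $\cC$. The space $\cE$ is a direct sum of irreducible unitary $\cC$-modules, one of which is $\cC$.
\end{lemma}
\begin{proof}
The operator $L_0^\fg$ is a positive combination of the operators $(J^y_{(m)})^*J^y_{(m)}$, where $m\geq0$ and $y$ runs over a basis of $\fg$. This gives the first statement. Each eigenspace is a $\cC$-module with finite dimensional weight spaces, and the span of the modes of $\cC$ is closed under adjoints. So each eigenspace is completely reducible. The module $\cC$ is generated by its one dimensional lowest weight space, so it is irreducible.
\end{proof}

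\subsection{The local model}
Let $U$ have holomorphic coordinates $\gamma^1,\dots,\gamma^d$. The vertex algebra $\cW(U)$ is the tensor product of $\cE$ and the algebra generated by $f\in\cO(U)$ and $\beta_1,\dots,\beta_d$, with
$$\beta_i(z)f(z')\sim\frac{\partial f}{\partial\gamma^i}(z')\,(z-z')^{-1},\qquad f_{(-1)}g=fg.$$
Put $\alpha^i=\partial\gamma^i$. As a vector space,
\begin{equation}\label{eq:pbw}
\cW(U)=\C[\beta_{i(-n)},\alpha^i_{(-n)}:n\geq1]\otimes\cO(U)\otimes\cE.
\end{equation}
For $n>0$, the modes $\beta_{i(n)}$ and $\alpha^i_{(n)}$ are multiples of the derivatives with respect to $\alpha^i_{(-n)}$ and $\beta_{i(-n)}$. Moreover $\beta_{i(0)}=\partial/\partial\gamma^i$, $\alpha^i_{(0)}=0$, and
\begin{equation}\label{eq:taylor}
f(z)=\sum_{s\in\Z_{\geq0}^d}\frac1{s!}\frac{\partial^sf}{\partial\gamma^s}\,\Gamma(z)^s,\qquad \Gamma^i(z)=-\sum_{n\neq0}\frac1n\alpha^i_{(n)}z^{-n}.
\end{equation}
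The conformal vector
\begin{equation}\label{eq:L}
L=\sum_i\beta_{i(-1)}\alpha^i+L^\cE
\end{equation}
has central charge $2d+r$. It gives $f$ weight $0$ and $\beta_i$ weight $1$. We write $\cH$ for the Heisenberg algebra generated by the $\beta_i$ and $\alpha^i$.

\section{Lie algebras of Cartan type and their invariants}\label{sec:cartan}
\subsection{The Lie algebra $\fa$}
Let $V=\C^d$, $d\geq2$, with coordinates $x_1,\dots,x_d$. Let $\cG$ be the automorphism group of the trivial bundle with fibre $W$ on the formal neighbourhood of $0\in V$. It is generated by formal changes of coordinates and of frame. Its Lie algebra is $\prod_{k\geq0}\fu_k$, where
$$\fu_k=(S^{k+1}V^*\otimes V)\oplus(S^kV^*\otimes\mathfrak{gl}(W)).$$

Let $\fk$ be $\mathfrak{sl}(V)$, or $\mathfrak{sp}(V)$ for the form $dx_1\wedge dx_2+dx_3\wedge dx_4+\cdots$. Let $\fs_k\subset S^{k+1}V^*\otimes V$ consist of the vector fields whose Jacobian matrix takes values in $\fk$, and put $\fs=\bigoplus_{k\geq0}\fs_k$. These are the divergence free, respectively Hamiltonian, polynomial vector fields vanishing at $0$. Each $\fs_k$ is irreducible under $\fs_0=\fk$, and $\fs$ is generated by $\fs_0$ and $\fs_1$; see \cite[Section 3]{S3}. Put
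$$\fa_k=\fs_k\oplus(S^kV^*\otimes\fg),\qquad \fa=\bigoplus_{k\geq0}\fa_k.$$

\begin{lemma}\label{lem:generate}
The Lie algebra $\fa$ is generated by $\fa_0$ and $\fa_1$.
\end{lemma}
\begin{proof}
The subalgebra they generate contains $\fs$. For $v\in\fs_k$, $x\in V^*$ and $y\in\fg$ it therefore contains $v(x)\otimes y$. The functions $v(x)$ span a nonzero $\fk$-submodule of $S^{k+1}V^*$, and this module is irreducible.
\end{proof}

\subsection{The action on arcs}
Consider formal arcs in $T^*V$,
$$\gamma^i(t)=\sum_{m\geq1}\gamma^i_mt^m,\qquad\beta_i(t)=\sum_{m\geq0}\beta_{i,m}t^m.$$
Let $P=\C[\gamma^i_m,\beta_{i,m}]$. We regard $\cM=P\otimes\cE$ as the space of polynomial maps from arcs to $\cE$. A change of coordinates acts on arcs through its cotangent lift. A change of frame $A$ acts by
$$(A\cdot p)(\gamma,\beta)=A(\gamma(t))\cdot p(\gamma,\beta),$$
using (\ref{eq:loop}). This makes $\cM$ a $\cG$-module.

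Give $\gamma^i_m$ weight $m$ and degree $1$, and give $\beta_{i,m}$ weight $m+1$ and degree $-1$. Elements of $\cE$ keep their weight and have degree $0$. The weight spaces $\cM_h$ are finite dimensional $\cG$-modules, and $\fu_k$ raises the degree by $k$. Define $\ell_m\in P$, of weight $m+2$, by
$$\sum_{m\geq0}\ell_mt^m=\sum_i\beta_i(t)\frac{d\gamma^i}{dt}.$$
The $\ell_m$ are $\cG$-invariant.

\begin{proposition}\label{prop:inv}
The $\ell_m$ are algebraically independent, and
$$\cM^\fa=\C[\ell_0,\ell_1,\dots]\otimes\cC.$$
\end{proposition}
\begin{proof}
The right side is clearly invariant. Let $p\in\cM^\fa$. For $y\in\fg$ and $k\geq0$, the element $y\,\gamma^1(t)^k$ of $\fg[[t]]$ kills $p(\gamma,\beta)$. If $\gamma^1_1\neq0$, the powers of $\gamma^1(t)$ span $\C[t]/(t^N)$ for every $N$, so $p(\gamma,\beta)\in\cC$. Such arcs are dense, so $p\in P\otimes\cC$. It remains to find $P^\fs$.

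An element $p\in P^\fs$ is, for some $N$, a function on the $2dN$ dimensional space $Y$ of pairs $(\gamma\bmod t^{N+1},\ \beta\bmod t^N)$. On the open set $Y'=\{\gamma^1_1\neq0\}$ we can use $\ell=(\ell_0,\dots,\ell_{N-1})$ as coordinates in place of $\beta_{1,0},\dots,\beta_{1,N-1}$. So the $\ell_m$ are independent, and $\ell:Y'\to\C^N$ is a projection with connected fibres of dimension $(2d-1)N$.

A field $v\in\fs$ induces on $Y$ the vector field
$$\delta\gamma=v(\gamma),\qquad\delta\beta_j=-\sum_i\frac{\partial v^i}{\partial x_j}(\gamma)\,\beta_i,$$
which is tangent to these fibres. We evaluate it at the point $\gamma=(t,0,\dots,0)$, $\beta=dx_1$. Up to nonzero scalars, $\fs$ contains the following fields.
\begin{enumerate}
\item For $1\leq j\leq d$ and $m\geq1$, a field with $\delta\gamma^i=\delta_{ij}t^m$.
\item For $2\leq j\leq d$ and $m\geq0$, a field with $\delta\gamma=0$ and $\delta\beta_i=\delta_{ij}t^m$.
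\end{enumerate}
Indeed, write $\partial_j=\partial/\partial x_j$. For $\mathfrak{sl}(V)$, use $x_1^m\partial_j$ with $j\geq2$ and $x_1^m\partial_1-mx_1^{m-1}x_2\partial_2$ in (1), and $x_1^mx_j\partial_1-\frac m2x_1^{m-1}x_j^2\partial_j$ in (2). For $\mathfrak{sp}(V)$, use the Hamiltonians $x_1^mx_i$, $1\leq i\leq d$, in (1), and $x_1^mx_2x_j$ in (2).

These fields give $dN+(d-1)N$ independent tangent vectors. So $\fs$ spans the tangent space of the fibre of $\ell$ at this point, and hence on a dense open subset of $Y'$. Therefore $p$ is a function of $\ell$ alone. Restricting to $\gamma=(t,0,\dots,0)$ and $\beta=\beta_1(t)dx_1$ shows that this function is a polynomial.
\end{proof}

\section{Chiral differential operators}\label{sec:cdo}
Let $E$ be a holomorphic vector bundle of rank $r$ on a complex manifold $X$ of dimension $d$.

\begin{definition}
A sheaf of chiral differential operators on $\wedge E$ is a sheaf of vertex algebras $\cD=\bigoplus_{h\in\frac12\Z_{\geq0}}\cD_h$, graded also by fermion number, with $\cD_0=\cO_X$ and $\cD_{1/2}=E\oplus E^*$, which has the following property. For any local coordinates and local frame of $E$, the resulting identifications in weights $0$ and $\frac12$ extend locally to a graded isomorphism $\cD\cong\cW$. We call such an isomorphism a chart.
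\end{definition}

These are the sheaves of \cite{GMS} in the analytic category, with the weight shifted by half the fermion number. By \cite[Theorem 5.9]{GMS}, the obstruction to their existence is the difference of the Atiyah--Chern--Simons classes of $TX$ and $E$. On a compact K\"ahler manifold it vanishes exactly when
\begin{equation}\label{eq:anomaly}
\ch_2(E)=\ch_2(TX)\quad\text{in }H^4(X,\C).
\end{equation}

Consider a second chart, marked with tildes, whose frame is related to the first by a matrix function $A$. Put $u_i^j=\partial\gamma^j/\partial\tilde\gamma^i$. Then
\begin{equation}\label{eq:change}
\tilde\psi^w=\psi^{Aw},\qquad\tilde\beta_i=\sum_j\beta_{j(-1)}u_i^j+\phi_i.
\end{equation}
Here functions multiply $\psi$ by the product $_{(-1)}$, and $\phi_i$ is a sum of terms $f_{(-1)}\alpha^j$ and $f_{(-1)}c^a_{(-1)}b_{a'}$. The first formula is part of the definition. The second holds because $\tilde\beta_i$ has weight $1$ and fermion number $0$, and $\tilde\beta_{i(0)}$ acts on functions as $\partial/\partial\tilde\gamma^i$. We need no further information about $\phi_i$.

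\subsection{Two filtrations}
In a chart, let $F_p$ be spanned by the monomials (\ref{eq:pbw}) with at most $p$ factors $\beta$. Let $I^j$ be spanned by those in which the number of factors $\alpha$ minus the number of factors $\beta$ is at least $j$. Both filtrations are finite on each $\cD_h$.

\begin{lemma}\label{lem:filt}
The filtrations do not depend on the chart, and
$$(F_p)_{(n)}F_q\subset F_{p+q},\qquad (I^j)_{(n)}I^k\subset I^{j+k}.$$
\begin{enumerate}
\item $\gr^F\cD$ is the holomorphic vector bundle associated with the $\cG$-module $\cM$ and the bundle of formal coordinates and formal frames of $(X,E)$.
\item $\gr_I\cD$ is the bundle of vertex algebras associated with the action of $GL(V)\times GL(W)$ on $\cH\otimes\cE$ and the frame bundles of $TX$ and $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{eq:taylor}) and the formulas before it, the modes of $f$, $\alpha$ and $\psi$ preserve $F_p$, and the modes of $\beta$ map $F_p$ to $F_{p+1}$. The modes of $f$ and $\psi$ preserve $I^j$, those of $\alpha$ map it to $I^{j+1}$, and those of $\beta$ map it to $I^{j-1}$. The formula for the modes of a normally ordered product now gives the two inclusions. By (\ref{eq:change}),
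$$\tilde\beta_i\in F_1\cap I^{-1},\qquad\tilde\alpha^i\in F_0\cap I^1,\qquad\tilde\psi^w\in F_0\cap I^0.$$
So $\tilde F_p\subset F_p$ and $\tilde I^j\subset I^j$, and equality follows by symmetry.

The nonnegative modes of $\beta$ preserve $F_p$, and those of $f$ lower $p$. So $\beta$ and $f$ are central in $\gr^F\cD$. Locally $\gr^F\cD=\cO\otimes P\otimes\cE$, with $\gamma^i_m=\partial^m\gamma^i/m!$ and $\beta_{i,m}=\partial^m\beta_i/m!$. Over a point $y$ the field $f(z)$ is $f(y+\gamma(z))$. The term $\phi_i$ drops out of (\ref{eq:change}), so $(\gamma(z),\beta(z))$ transforms as an arc in $T^*X$. The fermions transform by $A(y+\gamma(z))$, as in (\ref{eq:loop}). This proves (1).

In $\gr_I\cD$ the functions are central and killed by $\partial$. By (\ref{eq:change}), the generators $\beta,\alpha,\psi$ transform linearly, as sections of $TX$, $T^*X$ and $E\oplus E^*$. This proves (2).
\end{proof}

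\subsection{The conformal vector}
\begin{lemma}\label{lem:L}
Let $\Omega$ be a holomorphic volume form on $X$. In the charts where $\Omega$ has constant coefficient, the elements (\ref{eq:L}) glue to a global section $L$ of $\cD$. The map $L_1:\cD_1\to\cO_X$ is the composition
$$\cD_1\longrightarrow\cD_1/F_0\cD_1=TX\xrightarrow{\ \mathrm{div}\ }\cO_X.$$
\end{lemma}
\begin{proof}
In one chart we have $[L_1,\beta_{j(-1)}]=\beta_{j(0)}$ and $[L_1,\alpha^j_{(-1)}]=\alpha^j_{(0)}=0$, and $L_1^\cE$ kills $\cE_1$. So $L_1(\sum_j\beta_{j(-1)}u^j)=\mathrm{div}\,u$, and $L_1$ kills $F_0\cD_1$.

Take a second chart of the same kind and put $w=L-\tilde L$. Both vectors give the same translation operator and the same weights, so $w_{(0)}=w_{(1)}=0$. The field $\partial/\partial\tilde\gamma^i$ is divergence free, so $w_{(2)}\tilde\beta_i=0$. All the other products $w_{(n)}a$, with $n\geq2$ and $a$ one of $f,\tilde\psi,\tilde\beta_i$, have negative weight and vanish. Thus $w$ commutes with the generators, and hence with $L$. It follows that $2w=L_{(1)}w=0$.
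\end{proof}

\section{Harmonic theory and holonomy}\label{sec:bochner}
From now on, $X$ is a simply connected compact K\"ahler manifold with K\"ahler form $\omega$ and holonomy $SU(d)$, $d\geq2$, or $Sp(\frac d2)$. It is Ricci-flat and has a holomorphic volume form. The bundle $E$ is polystable of slope zero and satisfies (\ref{eq:anomaly}), and $\cD$ is any sheaf of chiral differential operators on $\wedge E$.

By \cite{UY}, $E$ has a Hermitian metric whose curvature $\Theta$ satisfies $\Lambda\Theta=0$. The curvature $R$ of $TX$ also satisfies $\Lambda R=0$. Fix $x\in X$ and put $V=T_xX$ and $W=E_x$. Let $\fk$, $\fg$ and $\fh_0$ be the complexified holonomy algebras of $TX$, $E$ and $TX\oplus E$. Then $\fh_0\subset\fk\oplus\fg=\fa_0$, and $\fh_0$ projects onto both summands. All three holonomy groups are connected.

\subsection{A bound for the global sections}
Choose coordinates and a frame near a point $y$. There is a unique $\theta(y)\in\fu_1$ such that, after the change $\exp\theta(y)$ centered at $y$, the Christoffel symbols and the connection matrix of $E$ vanish at $y$. Its components are, up to sign, half the Christoffel symbols and the connection matrix. So $\rho=\bar\partial\theta$ is a global $(0,1)$-form with values in the tensor bundle with fibre $\fu_1$. Up to sign, the two components of $\rho(\bar\xi)$ are
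$$v\mapsto\tfrac12R(\bar\xi,v)v,\qquad v\mapsto\Theta(\bar\xi,v).$$
This form represents the Atiyah classes of $TX$ and $E$; compare \cite{Kap}. The Bianchi identity gives
$$\sum g^{i\bar j}\nabla_i\Theta_{k\bar j}=\nabla_k\sum g^{i\bar j}\Theta_{i\bar j}=0,$$
and the same holds for $R$. Hence
\begin{equation}\label{eq:coclosed}
\bar\partial^*\rho=0.
\end{equation}

Let $\fh_1\subset\fu_1$ be spanned by all parallel transports to $x$ of all values $\rho(\bar\xi)$. It is an $\fh_0$-module. The Jacobian matrix of $v\mapsto\frac12R(\bar\xi,v)v$ is $R(\bar\xi,v)$, which lies in the holonomy algebra. So $\fh_1\subset\fa_1$.

The next lemma adapts an argument of Song \cite[Section 6]{S3}.

\begin{lemma}\label{lem:bound}
For every $h$, we have $\dim H^0(X,\cD_h)\leq\dim\cM_h^{\fh_0+\fh_1}$.
\end{lemma}
\begin{proof}
Let $N=\gr^F\cD_h$. Then $\dim H^0(X,\cD_h)\leq\dim H^0(X,N)$. By Lemma \ref{lem:filt}, the elements of $\cM_h$ of degree at least $j$ define a holomorphic subbundle $N^{\geq j}$. The quotient $N^j=N^{\geq j}/N^{\geq j+1}$ is a tensor bundle in $TX$ and $E$, whose fibre at $x$ is the degree $j$ part of $\cM_h$.

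Let $s$ be a holomorphic section of $N^{\geq j}$, and let $s_j$ be its image in $N^j$. The mean curvature of $N^j$ is zero. By Bochner's theorem \cite[Theorem III.1.9]{Ko}, $s_j$ is parallel. In particular $\fh_0$ kills $s_j(x)$.

In local coordinates and a local frame, the component $s_{j+1}$ of degree $j+1$ is holomorphic. After the change $\exp\theta(y)$, its value at $y$ becomes
$$\sigma=s_{j+1}+\theta\cdot s_j.$$
Two systems of coordinates and frames whose connection coefficients vanish at $y$ differ by a linear change, up to terms in $\prod_{k\geq2}\fu_k$. These terms do not affect degree $j+1$. So $\sigma$ is a global smooth section of $N^{j+1}$, and $\bar\partial\sigma=\rho\cdot s_j$. Since $s_j$ is parallel, (\ref{eq:coclosed}) gives
$$\|\rho\cdot s_j\|^2=\big(\sigma,\bar\partial^*(\rho\cdot s_j)\big)=0.$$
Thus $\fh_1$ also kills $s_j(x)$.

The map $s\mapsto s_j(x)$ therefore embeds $H^0(N^{\geq j})/H^0(N^{\geq j+1})$ in the degree $j$ part of $\cM_h^{\fh_0+\fh_1}$. Now sum over $j$.
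\end{proof}

\subsection{The Lie algebra generated by the curvature}
\begin{proposition}\label{prop:hol}
If $E$ is not a standard embedding, then $\fh_0=\fa_0$ and $\fh_1=\fa_1$.
\end{proposition}
\begin{proof}
The intersection $\fh_0\cap\fk$ is an ideal of the simple Lie algebra $\fk$. If it is $\fk$, then $\fh_0=\fa_0$. Suppose that it is zero. Then $\fh_0$ is the graph of a surjection $\fg\to\fk$, compatible with the compact real forms. Since $\fg$ is reductive, $\fg=\iota(\fk)\oplus\fg'$, where $\fg'$ is the kernel and $\iota$ is a section onto the complementary ideal. This decomposition extends over $X$ by parallel transport. The curvature of $TX\oplus E$ takes values in $\fh_0$, so
$$\Theta=\iota(R)+\Theta',$$
where $\Theta'$ takes values in $\fg'$ and $\Lambda\Theta'=0$.

The two ideals are orthogonal for the trace form of $W$, because they commute and $\fk$ is perfect. Also $\tr_W\iota(y)^2=k\tr_Vy^2$, where $k$ is the Dynkin index of the $\fk$-module $W$. This index is a positive integer. It equals $1$ only if $W$ is the sum of $V$ or $V^*$ and a trivial module \cite{D}.

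For a skew-Hermitian $(1,1)$-form $\Phi$ with $\Lambda\Phi=0$, the integral of $\tr(\Phi\wedge\Phi)\wedge\omega^{d-2}$ is a fixed nonzero multiple of $\|\Phi\|^2$. So (\ref{eq:anomaly}) gives
$$\|R\|^2=\|\Theta\|^2=k\|R\|^2+\|\Theta'\|^2.$$
Since $R\neq0$, we get $k=1$ and $\Theta'=0$. By the Ambrose--Singer theorem, $\fg'=0$. Hence the holonomy representation $W$ is the sum of $V$ or $V^*$ and a trivial one. The corresponding parallel isomorphism of bundles is holomorphic, so $E$ is a standard embedding. This contradiction shows that $\fh_0=\fa_0$.

Now $\fh_1$ is a $(\fk\oplus\fg)$-submodule of $\fs_1\oplus(V^*\otimes\fg)$. The $\fk$-modules $\fs_1$ and $V^*$ are irreducible, and $\dim\fs_1>d$. So $\fh_1$ is the direct sum of its two projections. The first is nonzero because $R\neq0$, so it is $\fs_1$. The second has the form $V^*\otimes\mathfrak b$ for a subspace $\mathfrak b\subset\fg$. This subspace contains the parallel transports of all values of $\Theta$, so $\mathfrak b=\fg$ by the Ambrose--Singer theorem.
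\end{proof}

\section{Global sections on Calabi--Yau manifolds}\label{sec:global}
\subsection{Construction of sections}
Let $G\subset GL(W)$ be the connected complex Lie subgroup with Lie algebra $\fg$. The connection reduces the structure group of $E$ to $G$. Its curvature has type $(1,1)$, so this reduction is holomorphic. From now on we use only charts whose frames belong to this reduction and whose coordinates are as in Lemma \ref{lem:L}.

\begin{lemma}\label{lem:C}
For $a\in\cC$, the local sections $a\in\cE\subset\cW(U)$ glue to a global section of $\cD$.
\end{lemma}
\begin{proof}
These sections lie in $F_0\cD=\gr^F_0\cD$. By Lemma \ref{lem:filt}, a change of chart acts on $a$, over a point $y$, through $A(y+\gamma(t))$, where $A$ takes values in $G$. This element is the product of $A(y)\in G$ and the exponential of an element of $t\fg[[t]]$. Both factors fix $a$.
\end{proof}

By Lemmas \ref{lem:L} and \ref{lem:C}, $L'=L-L^\cC$ is a global section. In a chart,
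\begin{equation}\label{eq:Lprime}
L'=\sum_i\beta_{i(-1)}\alpha^i+L^\fg.
\end{equation}
So $L'$ commutes with $\cC$ and is a Virasoro element of central charge $c=2d+c_\fg>1$. We obtain a homomorphism of graded vertex algebras
\begin{equation}\label{eq:map}
\cA:=\Vir_c\otimes\,\cC\longrightarrow H^0(X,\cD).
\end{equation}

\subsection{The main theorem}
\begin{thm}\label{thm:main}
Let $X$ be a simply connected compact K\"ahler manifold with holonomy $SU(d)$, $d\geq2$, or $Sp(\frac d2)$. Let $E$ be a polystable bundle of slope zero with $\ch_2(E)=\ch_2(TX)$, and let $\fg$ be its complexified holonomy algebra. Suppose that $E$ is not a standard embedding. Then for every sheaf $\cD$ of chiral differential operators on $\wedge E$, the map (\ref{eq:map}) is an isomorphism
$$\Vir_{2d+c_\fg}\otimes\,\cE^{\fg[t]}\cong H^0(X,\cD).$$
\end{thm}
\begin{proof}
By (\ref{eq:Lprime}), the class of $L'$ in $\gr^F_1\cD$ is $\ell_0$. Let $n_1\geq\dots\geq n_p\geq2$ and $a\in\cC$. The class of $L'_{-n_1}\cdots L'_{-n_p}a$ in $\gr^F_p\cD$ is then
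$$\ell_{n_1-2}\cdots\ell_{n_p-2}\otimes a.$$
As $a$ runs over a homogeneous basis of $\cC$, these classes form a basis of $\cM^\fa$, by Proposition \ref{prop:inv}. So (\ref{eq:map}) is injective, and $\dim\cA_h=\dim\cM_h^\fa$.

On the other hand, Lemma \ref{lem:bound}, Proposition \ref{prop:hol} and Lemma \ref{lem:generate} give
$$\dim H^0(X,\cD_h)\leq\dim\cM_h^{\fa_0+\fa_1}=\dim\cM_h^\fa.$$
So (\ref{eq:map}) is also surjective.
\end{proof}

\begin{corollary}\label{cor:sl}
Under the hypotheses of Theorem \ref{thm:main}, if $\fg=\mathfrak{sl}(W)$, then
$$H^0(X,\cD)\cong\Vir_{2d+r-1}\otimes V_{\sqrt r\Z}.$$
This algebra is generated by $L$, $\sum_a{:}c^ab_a{:}$, ${:}c^1\cdots c^r{:}$ and ${:}b_1\cdots b_r{:}$.
\end{corollary}
\begin{proof}
By the boson--fermion correspondence, $\cE$ is the lattice algebra $V_{\Z^r}$, and the currents of $\mathfrak{sl}(W)$ generate $V_{A_{r-1}}$. Their commutant is the lattice algebra of $\Z(1,\dots,1)$. Also $c_\fg=r-1$.
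\end{proof}

The next corollary shows that left-moving supersymmetry is confined to standard embeddings.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, there is no global section $S$ of weight $\frac32$ with $S_{(0)}S=2L$. So $L$ is not the Virasoro element of an $\mathcal N=1$ superconformal structure.
\end{corollary}
\begin{proof}
$\Vir_c$ has no elements of weight strictly between $0$ and $2$. So $S\in\cC$ and $S_{(0)}S\in\cC$, whereas $L\notin\cC$.
\end{proof}

\subsection{Free quotients}
Suppose that $X\to X_0$ is a finite covering, and that $\omega$, $E$ and $\cD$ are pulled back from $X_0$, where $E_0$ is polystable. Let $H$ be the holonomy group of the Hermite--Einstein connection of $E_0$.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, the global sections on $X_0$ form the algebra $\Vir_c\otimes\,\cC^H$.
\end{corollary}
\begin{proof}
We must find the invariants of the deck group in $\cA$. A deck transformation multiplies the volume form by a constant, so it fixes $L$. It changes the reduction to $G$ by an element of $H$, and this identifies its action on $\cC$ with that of a component of $H$. Every component occurs. Since $H$ normalizes $\fg$, it fixes $L^\cC$. So the deck group fixes $L'$.
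\end{proof}

\section{Higher cohomology}\label{sec:higher}
By Lemma \ref{lem:filt}, each $H^i(X,\cD_h)$ is finite dimensional. By (\ref{eq:map}), each $H^i(X,\cD)$ is an $\cA$-module.

\subsection{Duality}
The following is the analogue for $\cD$ of the chiral Poincar\'e duality of Malikov and Schechtman \cite{MS}.

\begin{lemma}\label{lem:dual}
There is a perfect pairing $H^i(X,\cD_h)\times H^{d-i}(X,\cD_h)\to\C$.
\end{lemma}
\begin{proof}
Define a pairing of sheaves $\cD_h\times\cD_h\to\cD_0=\cO_X$ by
$$\langle a,b\rangle=\sum_{k\geq0}\frac1{k!}(L_1^ka)_{(2h-k-1)}b.$$
We have $L\in I^0$ and $I^1\cap\cD_0=0$. So $\langle I^j,I^k\rangle=0$ if $j+k>0$. The induced pairing between $\gr_I^j\cD_h$ and $\gr_I^{-j}\cD_h$ is $\cO_X$-bilinear. On each fibre it is a nonzero multiple of the invariant bilinear form of the Fock space $\cH\otimes\cE$, so it is perfect. The canonical bundle is trivial, so Serre duality gives a perfect pairing on the cohomology of these two bundles.

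Now use the exact sequences
$$0\to I^{j+1}\to I^j\to\gr_I^j\to0,\qquad0\to\gr_I^{-j}\to\cD_h/I^{1-j}\to\cD_h/I^{-j}\to0,$$
taken in weight $h$. By the five lemma and descending induction on $j$, the pairing
$$H^i(X,I^j)\times H^{d-i}(X,\cD_h/I^{1-j})\to H^d(X,\cO_X)\cong\C$$
is perfect. Take $j$ sufficiently negative.
\end{proof}

\subsection{Unitarity}
\begin{thm}\label{thm:unitary}
Each $H^i(X,\cD)$ is a direct sum of unitary $\cA$-modules $L(c,\eta)\otimes N$, where $\eta\geq0$ and $N$ is an irreducible $\cC$-submodule of $\cE$. The only summand with $\eta=0$ is $\cA$, and its multiplicity is $\dim H^i(X,\cO_X)$.
\end{thm}
\begin{proof}
In a chart, $\cC$ acts only on the factor $\cE$. So Lemma \ref{lem:coset} gives an isotypic decomposition of sheaves
$$\cD=\bigoplus_N\cD^N\otimes N,$$
and $L'$ acts on each multiplicity sheaf $\cD^N$. Let $h_N$ be the lowest weight of $N$. The $\eta$-eigensheaf of $L'_0$ in $\cD^N$ is a direct summand of $\cD_{\eta+h_N}$. By (\ref{eq:Lprime}) and Lemma \ref{lem:coset}, the eigenvalues are nonnegative, and the kernel of $L_0'$ in a chart is $\cO\otimes\cC$. Thus $Q=H^i(X,\cD^N)$ has finite dimensional eigenspaces $Q_\eta$, with $\eta\geq0$ and $\eta+h_N\in\frac12\Z$. Moreover $Q_0=H^i(X,\cO_X)$ if $N=\cC$, and $Q_0=0$ otherwise.

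We claim that
\begin{equation}\label{eq:vanish}
L'_{-1}Q_0=0,\qquad L'_1Q_1=0.
\end{equation}
Only $N=\cC$ needs an argument, and on $\cD^\cC$ we have $L'_{\pm1}=L_{\pm1}$. The map $L_{-1}:\cO_X\to\cD_1$ factors through the differential $\cO_X\to\Omega_X^1$. By Lemma \ref{lem:L}, the map $L_1:\cD_1\to\cO_X$ factors through the divergence, which is the differential $\Omega_X^{d-1}\to\Omega_X^d$. Both differentials induce zero on cohomology, since $X$ is compact K\"ahler. This proves (\ref{eq:vanish}).

Let $\eta$ be the lowest eigenvalue in $Q$. Since $c>1$, the space $Q_\eta$ generates a submodule $Q_\eta\otimes L(c,\eta)$; for $\eta=0$ this uses (\ref{eq:vanish}). The graded dual of $Q$ also satisfies (\ref{eq:vanish}), so it contains $Q_\eta^*\otimes L(c,\eta)$. These two submodules pair perfectly, because $L(c,\eta)$ is irreducible. So the annihilator of the second is a complement to the first. Repeating the argument on this complement writes $Q$ as a direct sum of modules $L(c,\eta)$.
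\end{proof}

\subsection{Top degree and K3 surfaces}
For a space $M$ graded by weight $h$ and fermion number $m$, put $\Char M=\sum\dim M_{h,m}\,q^hy^m$. Let
$$Z=\int_X\mathrm{td}(X)\,\ch\bigotimes_{n\geq1}\Big(S_{q^n}(TX\oplus T^*X)\otimes\wedge_{yq^{n-1/2}}E\otimes\wedge_{y^{-1}q^{n-1/2}}E^*\Big).$$
Up to normalization, this is the Neveu--Schwarz elliptic genus of $(X,E)$.

\begin{corollary}\label{cor:k3}
Under the hypotheses of Theorem \ref{thm:main}, $H^d(X,\cD)\cong\cA$ as an $\cA$-module. If $X$ is a K3 surface, then $H^0(X,\cD)\cong H^2(X,\cD)\cong\cA$, and $H^1(X,\cD)$ is a unitary $\cA$-module with
$$\Char H^1(X,\cD)=\frac{2\Char\cC}{\prod_{n\geq2}(1-q^n)}-Z.$$
\end{corollary}
\begin{proof}
By Theorem \ref{thm:unitary}, $H^d(X,\cD)$ contains a copy of $\cA$. By Lemma \ref{lem:dual} and Theorem \ref{thm:main}, its weight spaces have the same dimensions as those of $\cA$. So it equals $\cA$. By Lemma \ref{lem:filt}(2) and Riemann--Roch, $\sum_i(-1)^i\Char H^i(X,\cD)=Z$. For $d=2$ this gives the formula.
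\end{proof}

For example, let $X$ be a K3 surface and $\fg=\mathfrak{sl}(W)$. Then $c_2(E)=24$ and
$$\Char\cC=\frac{\sum_{k\in\Z}y^{rk}q^{rk^2/2}}{\prod_{n\geq1}(1-q^n)}.$$
The irreducible $\cC$-submodules of $\cE$ are distinguished by their fermion number modulo $r$. So the character in Corollary \ref{cor:k3} determines $H^1(X,\cD)$ as an $\cA$-module.

\end{document}
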